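# The free energy of 2-spin spherical vector spin glasses: optimal rate, optimal tail condition, and the second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xiang and Zhang identified the limit free energy of 2-spin spherical vector spin glasses whose couplings have a finite fourth moment. We prove that their formula holds with error $O_{\mathbb P}(N^{-2/3})$, for every covariance and at every temperature. This holds under the weaker condition $t^4\mathbb P(|g|>t)\to0$, which is necessary even for convergence. For indecomposable models we identify the term of order $N^{-2/3}$. This gives an explicit Tracy–Widom limit for every nondegenerate covariance when the couplings have all moments.

## 1. Introduction

### The model

Fix $d\ge1$. Let $(g_{ij})_{i,j\ge1}$ be independent copies of a centered real $d\times d$ matrix $g$ with finite covariance $\Delta\neq0$. For $\sigma=(\sigma^1,\dots,\sigma^d)$ with $\sigma^a\in\mathbb R^N$ and $|\sigma^a|^2=N$, set
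$$H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j\le N}\sum_{a,b\le d}g_{ij}^{ab}\sigma_i^a\sigma_j^b,\qquad F_N(\beta)=\frac1N\log\int e^{\beta H_N}d\mu,\qquad F_N(\infty)=\frac1N\max H_N,$$
where $\mu$ is the uniform probability measure. We assume that every component $\sigma^a$ occurs in $H_N$; absent components can be deleted.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. A $d\times d$ matrix $Y$ is identified with $Y\otimes I$, and a scalar with a multiple of the identity. We put $D_\lambda=\operatorname{diag}(\lambda)$, and $P_a$ is the projection of $\mathbb R^d\otimes\mathbb R^N$ onto component $a$.

Write $g_{ij}=\sum_{\alpha=1}^m\xi_{ij}^\alpha A_\alpha$, where the $A_\alpha$ are linearly independent and $\xi_{ij}\in\mathbb R^m$ has identity covariance. Let $(c_\alpha)$ be a free circular family in a $C^*$-algebra with faithful trace $\tau$. For a tuple $\mathbf T=(T_\alpha)$ of real square matrices, define
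$$X=\frac1{2\sqrt N}\sum_\alpha\big(T_\alpha\otimes\xi^\alpha+T_\alpha^{\mathsf T}\otimes(\xi^\alpha)^{\mathsf T}\big),\qquad \mathsf X=\frac12\sum_\alpha\big(T_\alpha\otimes c_\alpha+T_\alpha^{\mathsf T}\otimes c_\alpha^*\big),$$
$$\eta(Y)=\frac14\sum_\alpha\big(T_\alpha YT_\alpha^{\mathsf T}+T_\alpha^{\mathsf T}YT_\alpha\big).$$
For real symmetric $\Lambda$, let $\kappa(\Lambda)=\min\operatorname{spec}(\Lambda-\mathsf X)$. When $\kappa(\Lambda)>0$, let
$$G(\Lambda)=(\mathrm{id}\otimes\tau)(\Lambda-\mathsf X)^{-1},\qquad L(\Lambda)=(\operatorname{Tr}\otimes\tau)\log(\Lambda-\mathsf X).$$

For $\beta<\infty$, take $\mathbf T=2\beta\mathbf A$ and $\phi(\lambda)=\frac12\sum_a(\lambda_a-1)-\frac12L(D_\lambda)$. For $\beta=\infty$, take $\mathbf T=2\mathbf A$ and $\phi(\lambda)=\frac12\sum_a\lambda_a$. In both cases set
$$F(\beta)=\inf\{\phi(\lambda):\kappa(D_\lambda)>0\}.$$

### Previous results

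The main theorem of Chen, Xiang and Zhang [6], with its zero-temperature companion, states that $F_N(\beta)\to F(\beta)$ almost surely if $\mathbb E|g|^4<\infty$. For Gaussian $g$ the convergence also holds in $L^p$. No rate is given. Their Tracy–Widom theorem is conditional. It assumes a "one-edge reduction" of the free energy, which they verify only for the Gaussian bipartite model.

For Gaussian couplings, Chen [4] identified the limit for general non-convex mixed spherical vector models, following Chen and Mourrat [5] in the multi-species case. For scalar spherical models, Sawhney and Sellke [16] proved universality under sharp moment assumptions, and Kim [11] treated regularly varying tails. These results concern the leading order. Baik and Lee [2, 3] found the $N^{-2/3}$ term for the scalar and bipartite models with light-tailed couplings.

For random matrices, edge estimates at scale $N^{-2/3+\varepsilon}$ are known for correlated ensembles satisfying a flatness condition [1], and for quadratic polynomials in Wigner matrices [10]. Eigenvector estimates for correlated mean-field ensembles are in [7]. Our matrices need not be flat and need not have a fourth moment. To my knowledge, the rate $N^{-2/3}$ for general $\Delta$ was not known even for Gaussian couplings.

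### New results

Consider the condition
$$\lim_{t\to\infty}t^4\,\mathbb P(|g|>t)=0.\tag{T}$$
It is strictly weaker than $\mathbb E|g|^4<\infty$.

**Theorem 1.** Let $d$ and $\Delta$ be arbitrary, and let $\beta\in(0,\infty]$.

**(a)** If $\sup_t t^4\mathbb P(|g|>t)<\infty$, then for every $p\ge1$ there are $c,C>0$ such that
$$\mathbb P\Big(|F_N(\beta)-F(\beta)|>xN^{-2/3},\ \max_{i,j\le N}|g_{ij}|\le c\sqrt N\Big)\le Cx^{-p}\qquad(1\le x\le N^{2/3}).$$

**(b)** The following are equivalent: (T) holds; $F_N(\beta)$ converges in probability to a finite constant; $N^{2/3}(F_N(\beta)-F(\beta))$ is tight.

**(c)** The following are equivalent: $\mathbb E|g|^4<\infty$; $F_N(\beta)$ converges almost surely to a finite constant; $N^{2/3-\varepsilon}(F_N(\beta)-F(\beta))\to0$ almost surely for every $\varepsilon>0$.

**(d)** If $g$ has all moments, then $N^{2/3}(F_N(\beta)-F(\beta))$ is bounded in every $L^p$, $p<\infty$.

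Section 2 shows that, after extending $G$ and $\phi$ by continuity, $F(\beta)=\phi(\lambda^*)$ for some $\lambda^*$. Put $\Lambda_*=D_{\lambda^*}$ and $G_*=G(\Lambda_*)$. It also shows that there is a real matrix $q\succeq0$ with
$$q=G_*\eta(q)G_*,\qquad q_{aa}=\begin{cases}1-(G_*)_{aa},&\beta<\infty,\\1,&\beta=\infty.\end{cases}\tag{1}$$
Put $\theta=\frac12\operatorname{Tr}q$. For finite $\beta$ this agrees with the boundary multiplier of [6] whenever that is defined.

Call the model *indecomposable* if there is no nontrivial splitting $\mathbb C^d=U\oplus U'$ with $u^*A_\alpha u'=u^*A_\alpha^{\mathsf T}u'=0$ for all $\alpha$, $u\in U$ and $u'\in U'$. This holds whenever $\Delta\succ0$, and also for the bipartite model.

**Theorem 2.** If (T) holds and the model is indecomposable, then for every $\beta\in(0,\infty]$,
$$F_N(\beta)=F(\beta)+\theta\,\lambda_{\max}(X-\Lambda_*)+o_{\mathbb P}(N^{-2/3}).$$

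This is the expansion that [6] derives from its assumed one-edge reduction. Some structural condition is needed, since independent copies of the scalar model contribute independent edge terms.

**Corollary 3.** Suppose that $\Delta\succ0$ and $g$ has all moments, or that $d=1$ and (T) holds. Then for every $\beta\in(0,\infty]$,
$$N^{2/3}\big(F_N(\beta)-F(\beta)\big)\ \Longrightarrow\ \tfrac12\big[\operatorname{Tr}(G_*^{-1}q)^3\big]^{1/3}\,\mathrm{TW}_1 .$$
The coefficient is positive for all sufficiently large $\beta$. In particular, the rate in Theorem 1 is optimal.

Section 7 also shows that the high-temperature region need not be an interval, which answers a question left open in [6].

The proofs borrow several ideas: fluctuation averaging via Schur complements [8], recursive moment bounds [13], separate treatment of large entries [14], Lehner's Fock-space factorization [15], and a shifted Gaussian trial measure [6]. We work on the real axis throughout the local law, where positivity replaces flatness.

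## 2. The free operator

For $H\succ0$, define
$$\mathcal D(H)=H^{-1}+\eta(H),\qquad \mathcal L_H(Y)=H^{-1}YH^{-1}-\eta(Y),\qquad \mathcal S_H(Y)=H^{1/2}\eta(H^{1/2}YH^{1/2})H^{1/2}.$$
The derivative of $\mathcal D$ at $H$ is $-\mathcal L_H$. Both $\mathcal L_H$ and $\mathcal S_H$ are self-adjoint for the trace inner product, and $\mathcal S_H$ preserves positivity.

We use two known facts. The first is the Dyson equation (see [6], after conjugating by $\Lambda^{-1/2}$), and the second is one half of Lehner's formula [15]:
$$\mathcal D(G(\Lambda))=\Lambda\quad\text{if }\kappa(\Lambda)>0,\qquad\qquad \kappa(\mathcal D(H))\ge0\quad\text{for all }H\succ0.\tag{2}$$
The matrix $G(\Lambda)$ is real. Since $-\mathsf X$ has the same distribution as $\mathsf X$, the condition $\kappa(\Lambda)\ge0$ implies $-\Lambda\preceq\mathsf X\preceq\Lambda$. In particular it bounds $\mathbf T$ in terms of $\Lambda$.

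**Lemma 4.** The following hold uniformly in $\mathbf T$ and in $\Lambda$ in a compact set of positive definite matrices. Write $G=G(\Lambda)$.

(i) If $\kappa=\kappa(\Lambda)>0$, then $G\succeq\Lambda^{-1}$, $\operatorname{Tr}\Lambda G\le2d$, $\|\mathcal S_G\|\le1-c\sqrt\kappa$ and $\|\mathcal L_G^{-1}\|\le C\kappa^{-1/2}$.

(ii) On $\{\Lambda\succ0:\kappa(\Lambda)\ge0\}$, the function $G$ has a locally $\frac12$-Hölder extension, jointly continuous in $(\Lambda,\mathbf T)$. The function $L$ has a $C^1$ extension with gradient $G$.

(iii) If $\kappa(\Lambda)=0$, then $\|\mathcal S_G\|=1$, and $\operatorname{Tr}(G(\Lambda)-G(\Lambda+s))\asymp\sqrt s$ for $0<s\le1$.

*Proof.* (i) By (2), $G\succeq\Lambda^{-1}$. Let $Y=G^{-1/2}G(\Lambda-\kappa/2)G^{-1/2}-I\succ0$ and $a=(\kappa/2\|\Lambda\|)^{1/2}$. Subtracting the two Dyson equations gives
$$\mathcal S_G(Y)=Y(I+Y)^{-1}-\tfrac\kappa2G\preceq Y(I+Y)^{-1}-a^2\preceq(1-a)^2Y.$$
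Every Hermitian matrix lies between two multiples of $Y$. Iterating therefore bounds the spectral radius of $\mathcal S_G$, which is its norm, by $(1-a)^2$. Next, $\operatorname{Tr}\Lambda G=d+\langle I,\mathcal S_G(I)\rangle\le2d$. The bound on $\mathcal L_G^{-1}$ follows.

(ii) The derivative of $G$ is $-\mathcal L_G^{-1}$. The function $\kappa$ is concave, and $\kappa(\Lambda+s)=\kappa(\Lambda)+s$. For nearby $\Lambda,\Lambda'$, put $s=\|\Lambda-\Lambda'\|$ and integrate the bound in (i) along the path $\Lambda,\Lambda+s,\Lambda'+s,\Lambda'$. This gives $|G(\Lambda)-G(\Lambda')|\le C\sqrt s$ uniformly in $\mathbf T$, and the claims follow.

(iii) If $\|\mathcal S_G\|<1$, then $\mathcal D$ is a local diffeomorphism at $G$. So $\Lambda-\varepsilon=\mathcal D(H)$ for some $H\succ0$ and $\varepsilon>0$, contradicting (2). Hence $\|\mathcal S_G\|=1$. The map $H\mapsto\|\mathcal S_H\|$ is locally Lipschitz, so (i) gives $|G(\Lambda)-G(\Lambda+s)|\ge c\sqrt s$. This difference is positive semidefinite, and (ii) gives the upper bound. ∎

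**Existence of $\lambda^*$.** For $\beta<\infty$ we have $\phi(\lambda)\ge\frac12\sum_a(\lambda_a-1-\log2\lambda_a)$. So the extended $\phi$ attains its infimum at some $\lambda^*$ with positive entries.

For $\beta=\infty$, a minimizer on $\{\kappa\ge0\}$ clearly exists. If $\lambda_a^*=0$, then $-\mathsf X_{aa}\succeq0$ has trace zero and so vanishes. Positivity then forces row $a$ of $\mathsf X$ to vanish, so $\sigma^a$ would be absent. Thus $\Lambda_*\succ0$ in all cases.

Write $\mathcal L=\mathcal L_{G_*}$, acting on real symmetric matrices, and $\mathcal K_+=\{q\succeq0:\mathcal L(q)=0\}$.

**Lemma 5.** There is $q\in\mathcal K_+$ satisfying (1).

*Proof.* The required diagonal is $r=2\nabla\phi(\lambda^*)$. The diagonals of elements of $\mathcal K_+$ form a closed convex cone. Suppose that $r$ lies outside it. Separate, and add a small multiple of $(1,\dots,1)$ to the separating vector. This gives $z\in\mathbb R^d$ with $z\cdot r<0$ and $\langle D_z,q\rangle>0$ for all $q\in\mathcal K_+\setminus\{0\}$.

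The affine space $D_z+\operatorname{ran}\mathcal L$ contains a positive definite matrix. Otherwise a second separation would give a nonzero $q\in\mathcal K_+$ with $\langle D_z,q\rangle\le0$. Choose $Y$ with $D_z+\mathcal L(Y)\succ0$. For small $h>0$,
$$\Lambda_*+hD_z\succ\Lambda_*-h\mathcal L(Y)+O(h^2)=\mathcal D(G_*+hY).$$
By (2), $\lambda^*+hz$ is admissible. But $\phi(\lambda^*+hz)<\phi(\lambda^*)$, a contradiction. ∎

## 3. A local law at the extreme edge

We view matrices on $\mathbb R^d\otimes\mathbb R^N$ as $N\times N$ arrays of $d\times d$ blocks indexed by sites. For $i\ne j$ we have $\mathbb EX_{ij}YX_{ji}=\eta(Y)/N$.

**Proposition 6.** Assume $\sup_t t^4\mathbb P(|g|>t)<\infty$. Fix $p\ge1$ and a compact set of positive definite matrices of any fixed size. There are $c,C>0$ with the following property. Let $\Lambda$ lie in this set, let $\mathbf T$ be any deterministic tuple with $\kappa=\kappa(\Lambda)>0$, and put $\nu=N\kappa^{3/2}$. On the event $\mathcal G=\{\max_{i,j\le N}|g_{ij}|\le c\sqrt N\}$, outside a set of probability at most $C\nu^{-p}$:

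(a) $0\prec\Lambda-X\prec2\Lambda$, and $R=(\Lambda-X)^{-1}$ satisfies
$$\frac{|R|}N+\Big|\frac1N\sum_iR_{ii}-G(\Lambda)\Big|\le CN^{-1/2}\kappa^{-1/4};$$

(b) $|N^{-1}\log\det(\Lambda-X)-L(\Lambda)|\le CN^{-0.69}$;

(c) if $\kappa\le c$, then $\Lambda-X$ has at least $c\nu$ eigenvalues below $C\kappa$.

*Proof.* Conjugation by $\Lambda^{-1/2}$ changes $\kappa$, eigenvalues and norms by bounded factors. We may therefore take $\Lambda=I$. Then $\|\mathsf X\|=1-\kappa$ and $I\preceq G\preceq2d$. We may assume that $\nu$, and hence $N$, is large. The inequality $\Lambda-X\prec2\Lambda$ will follow by applying positivity to $-\mathbf T$. We write *w.o.p.* for "with probability $1-O(N^{-A})$ for every $A$".

In Steps 1–5, the law of $\xi_{ij}$ may depend on $N$. It is centered, has identity covariance, and satisfies
$$|\xi_{ij}|\le2N^{0.49},\qquad\mathbb E|\xi_{ij}|^4\le C\log N.\tag{3}$$
For a constant $K\geq1$ chosen in Step 4, set
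$$\psi=KN^{-1/2}\kappa^{-1/4}=K\sqrt{\kappa/\nu},\qquad D=\frac1N\sum_iR_{ii}-G,\qquad\Theta=\frac{\max(|R|/N,\,|D|)}\psi .$$
We put $\Theta=\infty$ unless $X\prec I$. Note that $N^{-1/2}\le\psi\le KN^{-1/3}$.

Let $X^{(i)}$ be the minor with site $i$ removed, and let $\mathbb E_i$ be expectation given $X^{(i)}$. Define $R^{(i)}$ (padded with zeros), $D^{(i)}$ and $\Theta^{(i)}$ using the same $N,G,\psi$. Let $x_i=(X_{ji})_{j\ne i}$.

If $X^{(i)}\prec I$, then $X\prec I$ exactly when $S_i=I-X_{ii}-x_i^{\mathsf T}R^{(i)}x_i\succ0$. In that case
$$R_{ii}=S_i^{-1},\qquad R_{\cdot i}=V_iR_{ii},\qquad R=R^{(i)}+V_iR_{ii}V_i^{\mathsf T},\tag{4}$$
where $V_i$ is the block column $R^{(i)}x_i$ with $I_d$ inserted at site $i$. Also $R_{ii}^{-1}\preceq2$.

**Step 1. W.o.p., if $\Theta\le3$, then**
$$\max_j\|R_{jj}\|\le3d,\qquad\max_j|R_{\cdot j}|\le\sqrt N\psi\log^2N.\tag{5}$$

We use Talagrand's inequality in the form of [12, Theorem 1.1]. Let $S$ be the norm of a sum of independent centered vectors of norm at most $b$, and let $\varsigma^2$ be the operator norm of the covariance of the sum. Then
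$$\mathbb P(S\ge\mathbb ES+y)\le\exp\Big(-\frac{y^2}{2\varsigma^2+4b\,\mathbb ES+3by}\Big).$$
Let $W$ depend only on $X^{(i)}$, with block columns $W_j$, and let $e\in\mathbb R^d$ be a unit vector. The inequality gives, w.o.p.,
$$|Wx_ie|\le a+C\log N\,\big(\|W\|/\sqrt N+\sqrt{ab}\big)+b\log^2N,\tag{6}$$
where $a^2=e^{\mathsf T}\eta(N^{-1}\sum_jW_j^{\mathsf T}W_j)e$ and $b=CN^{-0.01}\max_j\|W_j\|$.

Consider the event that $X^{(i)}\prec I$, $|R^{(i)}|\le3N\psi$ and $D^{(i)}\preceq3\psi$. It depends only on $X^{(i)}$. By (4), it contains $\{\Theta\le3\}\cup\{\Theta^{(i)}\le3\}$. On it, put $R^{(i)}(z)=(1+z-X^{(i)})^{-1}$, and let $z_i$ be the least $z\ge0$ with $\max_j\|R^{(i)}(z)_{jj}\|\le4d$.

Apply (6) first to $W=R^{(i)}(z_i)^{1/2}$, with $e$ in a $1/N$-net, and then to $W=R^{(i)}$. On this event, w.o.p.,
$$x_i^{\mathsf T}R^{(i)}(z_i)x_i\preceq\eta(G)+o(1),\qquad|R^{(i)}x_i|\le C\sqrt N\psi\log N+o(1)\max_j|R^{(i)}_{\cdot j}|.\tag{7}$$

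Now suppose $\Theta\le3$, and define $R(z)$ and $z_*$ in the same way from $X$. Since $R^{(i)}(z)\preceq R(z)$, we have $z_i\le z_*$. Monotonicity in $z$ and (7) give, for every $i$,
$$R(z_*)_{ii}^{-1}\succeq I-\eta(G)-o(1)=G^{-1}-o(1)\succeq\frac1{3d}.$$
Hence $z_*=0$, and the first bound in (5) holds.

By (4), $R^{(i)}_{\cdot j}=R_{\cdot j}-R_{\cdot i}R_{ii}^{-1}R_{ij}$, so $\max_j|R^{(i)}_{\cdot j}|\le C\max_j|R_{\cdot j}|$. Then (4) and (7) give
$$\max_i|R_{\cdot i}|\le C\sqrt N\psi\log N+o(1)\max_j|R_{\cdot j}|.$$
This proves (5). The same argument applies to each minor $X^{(i)}$.

**Step 2. Removing one site.** Let $\mathcal F_i$ be the event that $\Theta^{(i)}\le3$ and $R^{(i)}$ satisfies (5). On $\mathcal F_i$, put
$$h_i=\psi^2+|V_i|^2/N,\qquad Z_i=X_{ii}+x_i^{\mathsf T}R^{(i)}x_i-\eta(G+D^{(i)}).$$
Put $h_i=0$ and $Z_i=0$ elsewhere. Then $\mathbb E_iZ_i=0$. These variables are polynomially bounded, so events excluded w.o.p. contribute negligibly to the expectations below.

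We claim that w.o.p., if $\min(\Theta,\Theta^{(i)})\le2$, then $\mathcal F_i$ holds and
$$h_i\le\psi^{3/2},\qquad|D-D^{(i)}|+\psi|\Theta-\Theta^{(i)}|\le Ch_i.\tag{8}$$
First, $X\prec I$, $\|R_{ii}\|\le3d$ and $|V_i|\le C\sqrt N\psi\log^2N$. If $\Theta\le2$, this follows from (4) and (5). If $\Theta^{(i)}\le2$, then (5) for the minor gives $z_i=0$, and it follows from (7). Now (4) gives $0\preceq R-R^{(i)}$ and $\operatorname{Tr}(R-R^{(i)})\le3d|V_i|^2$. Thus $|\Theta-\Theta^{(i)}|=o(1)$, and the claim follows.

For symmetric $W$ depending only on $X^{(i)}$, independence and (3) give
$$\mathbb E_i\big|x_i^{\mathsf T}Wx_i-\mathbb E_ix_i^{\mathsf T}Wx_i\big|^2\le CN^{-2}\Big(|W|^2+\log N\sum_j\|W_{jj}\|^2\Big).$$
Taking $W=R^{(i)}$ and $W=(R^{(i)})^2$, and using (5) for the minor, we obtain
$$\mathbb E_i|Z_i|^2\le C\Big(\psi^2+\frac{\log N}N\Big)\le C\psi^2\nu^{1/10},\qquad\mathbb E_ih_i^2\le C\psi^4.\tag{9}$$
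The middle inequality uses $1/N\le\psi^2\sqrt\kappa$ and $\sqrt\kappa\le(\nu/N)^{1/10}$.

**Step 3. A moment bound.** Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty]$, and be linear in between. Put $Y=\chi(\Theta)D$. We prove that for every integer $k\ge1$,
$$\|Y\|_{L^{2k}}\le C_k\,\psi\,\nu^{-1/5}.\tag{10}$$

Work on $\{\Theta\le2\}$, where Steps 1 and 2 apply w.o.p. We have $R_{ii}^{-1}=G^{-1}-E_i$ with $E_i=\eta(D^{(i)})+Z_i$. Hence $R_{ii}=G+GE_iG+GE_iR_{ii}E_iG$. Averaging over $i$ and using (5) and (8) gives
$$\mathcal L_G(D)=\frac1N\sum_i\big(Z_i+O(h_i+|Z_i|^2)\big).\tag{11}$$

Let $\Phi=\chi(\Theta)|Y|^{2k-2}Y$. Define $Y^{(i)}$ and $\Phi^{(i)}$ from the minor, and put $M_i=(|Y^{(i)}|+\psi^{3/2})^{2k-2}$. By (8) and $|Y|,|Y^{(i)}|\le2\psi$, we have w.o.p.
$$|Y-Y^{(i)}|\le Ch_i,\qquad|\Phi-\Phi^{(i)}|\le Ch_iM_i,\qquad|\Phi|\le C\psi M_i.$$

Insert (11) into $\mathbb E|Y|^{2k}=\mathbb E\langle D,\Phi\rangle$. Since $\mathbb E\langle\mathcal L_G^{-1}Z_i,\Phi^{(i)}\rangle=0$, Lemma 4(i) and (9) give
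$$\begin{aligned}\mathbb E|Y|^{2k}&\le\frac C{\sqrt\kappa}\max_i\mathbb E\big[(|Z_i|h_i+\psi h_i+\psi|Z_i|^2)M_i\big]+O(N^{-A})\\&\le\frac{C\psi^3\nu^{1/10}}{\sqrt\kappa}\,\mathbb E(|Y|+\psi^{3/2})^{2k-2}.\end{aligned}$$
The prefactor is at most $C\psi^2\nu^{-2/5}$, and $\psi^{3/2}\le C\psi\nu^{-1/5}$. Young's inequality yields (10).

**Step 4. Removing the cutoff.** The case $\mathbf T=0$ is trivial. Otherwise write $\mathbf T=t_*\mathbf T_0$ with $t_*=1-\kappa$, so that $\|\mathsf X_0\|=1$. A subscript $t\in(0,t_*]$ refers to the tuple $t\mathbf T_0$. Thus $R_t=(I-tX_0)^{-1}$ and $\kappa_t=1-t$.

We have $\frac d{dt}(tR_t)=R_t^2$. Likewise $\frac d{dt}(tG_t)=\mathcal L_{G_t}^{-1}(I)\succeq0$, and its trace is at most $C_0(1-t)^{-1/2}$ by Lemma 4. Choose $K^2\ge\max(8C_0,4d)$, so that this trace is at most $N\psi_t^2/8$.

Since $\|X_0\|\le N$, we have $\Theta_t<1$ for $t\le N^{-2}$. The map $t\mapsto\Theta_t\in[0,\infty]$ is continuous. Suppose that it first reaches $1$ at some $t_1\le t_*$. Put $\bar\psi=\psi_{t_1}$ and $J=[t_1-t_1/(N\bar\psi),\,t_1]$. On $J$, the function $tD_t$ is $2N\bar\psi^2$-Lipschitz.

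We claim that $|tD_t|\ge ct_1\bar\psi$ somewhere on $J$. This is clear if $|D_{t_1}|=\bar\psi$. Otherwise $|R_{t_1}|=N\bar\psi$. Then for every eigenvalue $y$ of $X_0$ and every $t\in J$,
$$(t_1-t)y\le1/(N\bar\psi)\le1-t_1y,\qquad\text{so}\qquad0<1-ty\le2(1-t_1y).$$
Hence $|R_t|\ge N\bar\psi/2$ and $\frac d{dt}\operatorname{Tr}(tD_t)\ge N\bar\psi^2/8$ on $J$. The claim follows by integration.

By the Lipschitz bound, $|Y_t|=|D_t|\ge c\bar\psi$ on a subinterval of $J$ of length $ct_1/(N\bar\psi)$. As $\psi_t\le\bar\psi$ there,
$$\mathcal I:=\int_{N^{-2}/2}^{t_*}\Big(\frac{|Y_t|}{\psi_t}\Big)^{2k}N\psi_t\,\frac{dt}t\ge c_k.$$
On the other hand, $N\psi_t=K\nu_t^{1/2}/(1-t)$. So for $k\ge3$, (10) gives
$$\mathbb E\mathcal I\le C_k\int_{N^{-2}/2}^{t_*}\nu_t^{1/2-2k/5}\frac{dt}{t(1-t)}\le C_k\nu^{1-2k/5}.$$
Take $k$ large. With probability $1-C\nu^{-p}$, we have $\Theta_t<1$ for all $t\le t_*$. This proves (a) under (3).

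On this event, the difference in (b) equals $-\int_0^{t_*}\operatorname{Tr}Y_t\,dt/t$. The range $t\le N^{-2}$ contributes $O(1/N)$. By (10), the rest has $L^{2k}$ norm at most
$$C_kN^{-0.7}\int_{N^{-2}}^1(1-t)^{-11/20}\frac{dt}t\le C_kN^{-0.7}\log N.$$
Markov's inequality gives (b).

**Step 5. Eigenvalues near the edge.** Work on the event of Step 4. Let $u(t)=t\operatorname{Tr}G_t$ and $u_N(t)=t\operatorname{Tr}R_t/N$. Then $|u_N-u|\le\sqrt d\,\psi\le\sqrt\kappa/2$ on $(0,t_*]$, because $\nu$ is large.

The matrix $tG_t$ equals $G(I/t)$ for the tuple $\mathbf T_0$. So Lemma 4(iii) gives a constant $a>2$ with $u(1-2\kappa)-u(1-a\kappa)\ge2\sqrt\kappa$ for small $\kappa$. By the mean value theorem for $u_N$, some $t\in[1-a\kappa,1-2\kappa]$ satisfies
$$\sum_y(1-ty)^{-2}=|R_t|^2\ge\frac N{a\sqrt\kappa},$$
where $y$ runs over the eigenvalues of $X_0$.

Let $b\ge a$ and $t'=1-b\kappa$. If $y\le t'$, then $1-t'y\le2(1-ty)$. So these eigenvalues contribute at most $4|R_{t'}|^2\le4K^2N/\sqrt{b\kappa}$. This is at most half of the lower bound when $b$ is a large constant.

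Every eigenvalue contributes at most $\kappa^{-2}$, since $y<1/(1-\kappa)$. Hence at least $\nu/(2a)$ eigenvalues exceed $1-b\kappa$. For these, $1-t_*y\le(b+1)\kappa$, which proves (c) under (3).

**Step 6. Large entries.** Return to the original law. Call $(i,j)$ *large* if $|\xi_{ij}|>N^{0.49}$. This has probability $O(N^{-1.96})$. Replace each large $\xi_{ij}$ by an independent sample conditioned not to be large.

The new array is i.i.d. and independent of the set of large pairs. Its entries have mean $O(N^{-1.47})$ and covariance $I+O(N^{-0.98})$, and their standardizations satisfy (3). Let $\hat X$ and $\hat R$ be built from the standardized array. Write
$$X=\hat X+E+V,$$
where $E$ is the standardization error and $V$ is the resampling error.

We have $\|E\|\le CN^{-0.97}$ w.o.p. The mean part is bounded directly. For the covariance part, (a) under (3) with $\kappa=1/2$ shows that for any deterministic tuple, the matrix norm is w.o.p. at most twice the free norm.

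The matrix $V$ is supported on $J\times J$, where $J$ now denotes the set of sites occurring in large pairs. W.o.p., $|J|\le N^{0.05}$. Given its size, $J$ is uniform and independent of $\hat R$.

Assume the conclusions of Steps 1–5 for $\hat X$. By (5), each row of $\hat R$ has at most $N^{0.44}$ blocks of norm exceeding $N^{-0.05}$. The probability that $k$ of their column indices lie in $J$ is at most $N^{-k/2}$. Also, a given site lies in $k$ large pairs with probability at most $(CN^{-0.96})^k$. Choose $k=k(p)$ large. Outside probability $CN^{-p}$, summing along rows gives
$$\|\hat R_{JJ}\|\le3dk+1,\qquad\|V\|\le Ck\max_{i,j}|g_{ij}|/\sqrt N.$$

Put $P=\|V\|\Pi_J+\|E\|$, where $\Pi_J$ projects onto the sites in $J$. On $\mathcal G$, with $c$ small, we have $\|\hat R^{1/2}P\hat R^{1/2}\|\le\frac12$, because $\|E\|\|\hat R\|\le CN^{-0.97}N\psi\to0$. Since $\pm(X-\hat X)\preceq P$, it follows that
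$$\tfrac12(I-\hat X)\preceq I-X\preceq\tfrac32(I-\hat X),\qquad\pm(R-\hat R)\preceq2\hat RP\hat R,$$
$$|\log\det(I-X)-\log\det(I-\hat X)|\le2\operatorname{Tr}(P\hat R)\le CN^{0.05}.$$
Finally, (5) gives $N^{-1}\operatorname{Tr}(\hat RP\hat R)\le CN^{0.05}\psi^2\log^4N\le\psi$. These bounds transfer (a), (b) and (c) to $X$. ∎

## 4. A deterministic estimate for the partition function

For $\beta<\infty$ and $D_\lambda\succ X$, put
$$\phi_N(\lambda)=\tfrac12\sum_a(\lambda_a-1)-\tfrac1{2N}\log\det(D_\lambda-X).$$
The next lemma shows that a mismatch $\omega$ in the spherical constraints costs only order $\omega^2$ in the free energy.

**Lemma 7.** Let $B=D_\lambda-X$ satisfy $0\prec B\preceq b$. For $s\ge0$ and $w\in\mathbb R^{dN}$, put
$$\Sigma=(B+s)^{-1},\qquad\mathcal H=\log\det(I+sB^{-1})-s\operatorname{Tr}\Sigma,$$
$$\omega=\frac1N\Big(1+|\Sigma|+\max_a\big|\operatorname{Tr}P_a\Sigma+|P_aw|^2-N\big|\Big).$$
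There are $c,C>0$, depending only on $d$ and $b$, such that $\omega\le c$ implies
$$-C\log N\le N\big(\phi_N(\lambda)-F_N(\beta)\big)\le w^{\mathsf T}Bw+\mathcal H+C(N\omega^2+sN\omega+\log N).$$

*Proof.* Let $x\sim\mathcal N(0,B^{-1})$, and let $f$ be the density of $\rho=(|P_ax|/\sqrt N)_{a\le d}$. In polar coordinates,
$$f(\rho)\propto\prod_a\rho_a^{N-1}\int e^{-(D_\rho\sigma)^{\mathsf T}B(D_\rho\sigma)/2}d\mu(\sigma),\qquad f(\mathbf 1)=k_N^d\,e^{N(F_N-\phi_N(\lambda))}.$$
Here $k_N\asymp\sqrt N$ is the density at $1$ of $N^{-1/2}$ times the norm of a standard Gaussian vector in $\mathbb R^N$.

On $[\frac14,2]^d$ we have $|\nabla\log f|\le CN$ and $\nabla^2\log f\succeq-CN$. The first bound and $\int f=1$ give $f\le CN^d$ on $[\frac12,\frac32]^d$. This proves the left inequality. The second bound, applied at the midpoint $\rho$ of $\mathbf 1$ and $2\rho-\mathbf 1$, then gives
$$\log f(\mathbf 1)\ge2\log f(\rho)-CN|\rho-\mathbf 1|^2-C\log N\qquad(|\rho-\mathbf 1|\le\tfrac14).\tag{12}$$

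Let $\mathcal A$ be the symmetric set of $y\in\mathbb R^{dN}$ such that, for all $a$,
$$\big||P_ay|^2-\operatorname{Tr}P_a\Sigma\big|+|y\cdot P_aw|\le C_1N\omega.$$
We claim that $y=\Sigma^{1/2}z$, with $z$ standard Gaussian, lies in $\mathcal A$ with probability at least $cN^{-d}$ when $C_1$ is large.

Let $\Pi$ project onto the span of the vectors $\Sigma^{1/2}P_aw$, and put $y'=\Sigma^{1/2}(I-\Pi)z$. Then $y'\cdot P_aw=0$. The covariance $\Sigma'$ of $y'$ satisfies $\Sigma'\preceq\Sigma$ and $\operatorname{Tr}(\Sigma-\Sigma')\le d|\Sigma|$, and $\operatorname{Var}|P_ay'|^2\le2|\Sigma|^2$. By Chebyshev's inequality, $y'$ satisfies the defining bounds with $C_1/2$ with probability at least $\frac12$.

Independently, $|\Pi z|\le1/N$ with probability at least $cN^{-d}$. In that case $|y-y'|\le N^{-1/2}$, which changes the defining quantities by $O(1)$. This proves the claim.

The density of $x$ relative to that of $y$ is $\det(I+sB^{-1})^{-1/2}e^{s|\cdot|^2/2}$. The symmetry of $\mathcal A$ therefore gives
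$$\mathbb P(x\in w+\mathcal A)\ge e^{-w^{\mathsf T}Bw/2}\,\mathbb P(x\in\mathcal A)\ge cN^{-d}e^{-w^{\mathsf T}Bw/2-\mathcal H/2-CsN\omega}.$$
On $w+\mathcal A$ we have $|\rho-\mathbf 1|\le C\omega\le\frac14$. So $f(\rho)$ is at least the last expression for some such $\rho$. Now apply (12). ∎

## 5. Proof of Theorem 1

For $v=(v_i)_{i\le N}$ with $v_i\in\mathbb R^d$, let $Q(v)=\sum_iv_iv_i^{\mathsf T}$. Then $v^{\mathsf T}Yv=\langle Y,Q(v)\rangle$ for every $d\times d$ matrix $Y$, and $Q(v)_{aa}=|P_av|^2$.

### Part (a)

Put $\delta=xN^{-2/3}$ and $B=\Lambda_*+\delta-X$. After adjusting constants, it suffices to prove $|F_N-F|\le C\delta$ when $x$ is large and $\delta$ is small. We apply Proposition 6 a bounded number of times, always with $\kappa\ge\delta$. Thus all statements below hold on $\mathcal G$ outside probability $Cx^{-p}$. In particular, $0\prec B\preceq C$.

*Low-energy vectors.* Let $Y$ run over an orthonormal basis of the real symmetric matrices, and let $h=\pm\sqrt\delta$. By (2), Proposition 6 applies to
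$$\mathcal D(G_*+hY)+\delta=\Lambda_*-h\mathcal L(Y)+O(\delta).$$
It gives $h\mathcal L(Y)\preceq B+C\delta$. Since $\mathcal L$ is self-adjoint,
$$\sqrt\delta\,|\mathcal L(Q(v))|\le C(v^{\mathsf T}Bv+\delta)\qquad\text{for all unit }v.\tag{13}$$

*Realizing an extreme ray.* Write $q=\sum_{j=1}^kq_j$, where each $q_j$ spans an extreme ray of $\mathcal K_+$. The sum is empty if $q=0$. Fix $j$ and let $U=\operatorname{ran}q_j$.

The compression of $\Lambda_*-\mathsf X$ to $U$ is nonnegative, and we claim that its spectrum contains $0$. Otherwise, for small $s>0$, the Dyson equation on $U$ gives $H\succ0$ on $U$ with $H^{-1}+\eta(H)|_U=\Lambda_*|_U-s$. For small $\varepsilon>0$ we would then have
$$\langle q_j,\mathcal D(H\oplus\varepsilon I)\rangle<\langle q_j,\Lambda_*\rangle=\langle q_j,\mathcal D(G_*)\rangle.$$
This is impossible, because $H'\mapsto\langle q_j,\mathcal D(H')\rangle$ is convex and has gradient $-\mathcal L(q_j)=0$ at $G_*$.

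Proposition 6(c), applied to the compressed tuple, now gives a subspace of $U\otimes\mathbb R^N$ of dimension at least $cx^{3/2}$ on which $v^{\mathsf T}Bv\le C\delta|v|^2$.

If $Y\in\ker\mathcal L$ is supported on $U$, then $q_j\pm\varepsilon Y\in\mathcal K_+$ for small $\varepsilon$. By extremality, $Y$ is a multiple of $q_j$. So (13) shows that every unit vector in this subspace satisfies
$$Q(v)=q_j/\operatorname{Tr}q_j+O(\sqrt\delta).$$

*Combining the rays.* For $cx^{3/2}>dk$, we can choose such unit vectors $v_1,\dots,v_k$ successively, with $v_j\perp P_av_l$ for all $a$ and all $l<j$. Put $w=\sum_j(N\operatorname{Tr}q_j)^{1/2}v_j$. Since $B\succ0$,
$$w^{\mathsf T}Bw\le CN\delta,\qquad|P_aw|^2=N\big(q_{aa}+O(\sqrt\delta)\big).\tag{14}$$

*The case $\beta<\infty$.* Apply Lemma 7 with $\lambda=\lambda^*+\delta\mathbf 1$ and $s=0$. By Proposition 6(a) and Lemma 4(ii),
$$|B^{-1}|/N\le C\sqrt\delta,\qquad N^{-1}\operatorname{Tr}P_aB^{-1}=(G_*)_{aa}+O(\sqrt\delta).$$
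Together with (1) and (14), this gives $\omega\le C\sqrt\delta$. Hence $F_N=\phi_N(\lambda)+O(\delta)$. By Proposition 6(b) and Lemma 4(ii), $\phi_N(\lambda)=F+O(\delta)$.

*The case $\beta=\infty$.* Every configuration satisfies
$$2H_N(\sigma)=2NF(\infty)+dN\delta-\sigma^{\mathsf T}B\sigma.\tag{15}$$
This gives the upper bound. For the lower bound, normalize the components of $w$ to obtain a configuration $\sigma$. By (14), $|\sigma-w|^2\le CN\delta$, and so $\sigma^{\mathsf T}B\sigma\le CN\delta$. This proves (a).

### Sufficiency in (b) and (c), and part (d)

Under (T), $\mathbb P(\mathcal G^c)\le N^2\mathbb P(|g|>c\sqrt N)\to0$. So (a) gives tightness, which implies convergence in probability.

If $\mathbb E|g|^4<\infty$, Borel–Cantelli gives $\max_{i,j\le N}|g_{ij}|=o(\sqrt N)$ almost surely. Part (a), with $x=N^{\varepsilon/2}$ and $p$ large, then gives the almost sure rate.

If $g$ has all moments, then $\mathcal G$ holds w.o.p., and by (a) so does $|F_N-F|\le1$. Integrating (a), and using $|F_N|\le C\sqrt N\max|g_{ij}|$ on the exceptional event, gives (d).

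### Necessity in (b) and (c)

Since $F_N(\infty)\ge F_N(1)$, it is enough to bound $F_N(\beta)$ from below for finite $\beta$. Put $U_{ij}=g_{ij}+g_{ji}^{\mathsf T}$, and fix $i<j$ and $a,b$.

Multiply the coordinates of $\sigma$ by independent random signs, except that $\sigma_i^a$ and $\sigma_j^b$ share one sign. This preserves $\mu$. The average of $H_N$ over the signs is
$$N^{-1/2}\Big(U_{ij}^{ab}\sigma_i^a\sigma_j^b+\sum_{k,e}g_{kk}^{ee}(\sigma_k^e)^2\Big).$$
For either sign, the set $\{\pm\sigma_i^a\sigma_j^b\ge N/4\}$ has measure at least $e^{-CN}$. Jensen's inequality therefore gives
$$F_N(\beta)\ge\frac\beta{4\sqrt N}\max_{i<j\le N}\max_{a,b}|U_{ij}^{ab}|-C-\frac{\beta d}{\sqrt N}\max_{k\le N}|g_{kk}|.$$
The last term tends to zero almost surely, because $g$ has finite variance.

The $U_{ij}$ with $i<j$ are i.i.d. For large $t$, they satisfy $\pi(t):=\mathbb P(\max_{a,b}|U_{12}^{ab}|>t)\ge\frac12\mathbb P(|g|>2dt)$.

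Convergence in probability to a finite constant thus forces $N^2\pi(A\sqrt N)\to0$ for some $A$, which implies (T). By the second Borel–Cantelli lemma, almost sure convergence forces $\sum_jj\,\pi(A\sqrt j)<\infty$ for some $A$, which implies $\mathbb E|g|^4<\infty$. ∎

## 6. The second-order term

Assume (T) and indecomposability. If $\kappa(\Lambda_*)>0$, then $q=0$ and $\beta<\infty$. Lemma 7 with $\lambda=\lambda^*$, $s=0$ and $w=0$ gives $F_N-F=O_{\mathbb P}(N^{-0.69})$. Theorem 2 and the limit in Corollary 3 follow in this case. From now on, let $\kappa(\Lambda_*)=0$.

The map $\mathcal S_{G_*}$ is irreducible, meaning that no nontrivial orthogonal projection $\Pi$ satisfies $\mathcal S_{G_*}(\Pi)\preceq C\Pi$. Indeed, such a $\Pi$ would give the splitting $U=G_*^{1/2}\operatorname{ran}\Pi$, $U'=G_*^{1/2}\ker\Pi$.

By the Perron–Frobenius theorem of [9], the spectral radius of an irreducible positive map has a one-dimensional eigenspace, spanned by a positive definite matrix. By Lemma 4(iii) this radius is $1$. The eigenvector is real because $\eta$ is real. Hence $\ker\mathcal L=\mathbb R\hat q$ with $\hat q\succ0$ and $\operatorname{Tr}\hat q=1$, and $q=2\theta\hat q$.

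Put $B_*=\Lambda_*-X$ and $\gamma=\lambda_{\max}(-B_*)$. Let $v$ be a unit vector with $B_*v=-\gamma v$. Proposition 6(a) and (c), applied at $\Lambda_*+xN^{-2/3}$, give $\gamma=O_{\mathbb P}(N^{-2/3})$.

Inequality (13) locates $Q(v)$ within $O_{\mathbb P}(N^{-1/3})$ of $\hat q$. Theorem 2 needs the following improvement.

**Lemma 8.** $Q(v)=\hat q+o_{\mathbb P}(N^{-1/3})$.

*Proof.* It suffices to show that $|B_*v|=O_{\mathbb P}(N^{-2/3})$ implies $\operatorname{dist}(Q(v),\mathbb R\hat q)=o_{\mathbb P}(N^{-1/3})$. This statement is invariant under congruence, so we may assume $G_*=I$. Then $\Lambda_*=I+\eta(I)$, and $\eta$ is a self-adjoint contraction on complex matrices with fixed space $\mathbb C\hat q$.

Fix a real symmetric $Y\perp\hat q$. We must show that $v^{\mathsf T}Yv=o_{\mathbb P}(N^{-1/3})$. Choose a real symmetric $W$ with $W-\eta(W)=Y$. By adding a multiple of $\hat q$, arrange that $\operatorname{Tr}(\hat qW\hat q)=0$.

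*A free inequality.* Let $\mathsf B=\Lambda_*-\mathsf X$. We claim that for every $\varepsilon>0$ there are $s,K>0$ with
$$W^2-Y(\mathsf B+s)^{-1}Y\preceq\varepsilon+K\mathsf B.\tag{16}$$

Write $\mathsf X=\sum_kV_k\otimes(l_k+l_k^*)$, where the $V_k$ are Hermitian and the $l_k$ are creation operators on the full Fock space. Put $\ell=\sum_kV_k\otimes l_k$. Then $\ell^*Z\ell=\eta(Z)$ for matrices $Z$, and $\mathsf B=(1-\ell)^*(1-\ell)$.

It suffices to find $\zeta>0$ such that the quadratic form of the left side of (16) is at most $\varepsilon$ on unit vectors $u$ with $\|(1-\ell)u\|\le\zeta$. The choice $K=1+\|W\|^2/\zeta^2$ then covers all other unit vectors.

Let $a_n=\frac1n\sum_{k<n}\ell^k$. Write $1-a_n=(1-\ell)b_n$ with $b_n$ a polynomial in $\ell$, and put $y=b_nWu$. We have $Yu=(1-\ell)^*Wu+O(\zeta)$ and
$$\langle Yu,(\mathsf B+s)^{-1}Yu\rangle\ge2\operatorname{Re}\langle y,Yu\rangle-\langle y,(\mathsf B+s)y\rangle.$$
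So the quadratic form is at most
$$\|Wu-(1-\ell)y\|^2+O_n(s+\zeta)=\|a_nWu\|^2+O_n(s+\zeta).$$

For $j\le k<n$, the identity $\ell^*\hat q\ell=\hat q$ and the estimate $u=\ell^{k-j}u+O_n(\zeta)$ give
$$\langle\ell^jWu,\hat q\ell^kWu\rangle=\langle u,W\hat q\,\ell^{k-j}Wu\rangle=\langle u,\eta^{k-j}(W\hat q)Wu\rangle+O_n(\zeta).$$
Since $W\hat q\perp\hat q$, this matrix lies in the range of $1-\eta$. So the partial sums of $\eta^i(W\hat q)$ telescope and are bounded. Summing over $j,k$ and using $\hat q\succ0$ gives $\|a_nWu\|^2\le C/n+O_n(\zeta)$. Choosing $n$ large, and then $s$ and $\zeta$ small, proves (16).

*Transfer to finite $N$.* By [6, Proposition 2.2], for couplings of any fixed matrix size with a finite fourth moment, $\operatorname{spec}(Z+X)\to\operatorname{spec}(Z+\mathsf X)$ in Hausdorff distance, locally uniformly in Hermitian $Z$.

Under (T) this remains true in probability. Indeed, apply it to centered truncations of $\xi$ at a fixed level. By Proposition 6(a), with probability tending to one, the remainder has norm at most twice its free norm. As the level grows, that norm tends to zero and the truncated covariance converges.

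For $z\ge0$, consider the linear pencil
$$\begin{pmatrix}z+2\varepsilon+K\mathsf B-W^2&Y\\Y&-\mathsf B-s\end{pmatrix}.$$
By (16), its Schur complement is at least $\varepsilon$, so it is invertible. With probability tending to one, the same pencil with $B_*$ in place of $\mathsf B$ is therefore invertible for all $z$ in any fixed compact subset of $[0,\infty)$. Also $s/2\preceq B_*+s\preceq C$ with probability tending to one. So the finite Schur complement at $z=0$ is bounded and has no nonpositive eigenvalue:
$$W^2-Y(B_*+s)^{-1}Y\preceq2\varepsilon+KB_*.\tag{17}$$

*Conclusion.* Let $h=\pm aN^{-1/3}$ with $a$ fixed. We have $\mathcal D(I+hW)=\Lambda_*-hY+h^2W^2+O(|h|^3)$. By (2) and Proposition 6, with probability at least $1-C/x-o(1)$,
$$B_*-hY+h^2W^2+O(|h|^3)+xN^{-2/3}\succ0$$
for both signs of $h$. Here $C$ does not depend on $a$ or $\varepsilon$.

Test this inequality on $v+hv'$, where $v'=(B_*+s)^{-1}Yv$. By (17), the coefficient of $h^2$ satisfies
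$$v^{\mathsf T}W^2v-2v'^{\mathsf T}Yv+v'^{\mathsf T}B_*v'\le v^{\mathsf T}\big(W^2-Y(B_*+s)^{-1}Y\big)v\le2\varepsilon+o_{\mathbb P}(1).$$
The term $2h\,v'^{\mathsf T}B_*v$ is $O_{\mathbb P}(1/N)$. Hence
$$N^{1/3}|v^{\mathsf T}Yv|\le\frac{N^{2/3}|B_*v|+2x}a+2a\varepsilon+o_{\mathbb P}(1).$$
Choose $x$ large, then $a$ large, and then $\varepsilon$ small. ∎

We also need a deterministic expansion. Put $E_z=G_*-G(\Lambda_*+z)$ and $t_z=\operatorname{Tr}E_z\ge0$. By Lemma 4, $E_z=O(\sqrt z)$. The Dyson equation gives
$$zI=\mathcal L(E_z)+G_*^{-1}E_zG_*^{-1}E_zG_*^{-1}+O(z^{3/2}).$$
Using $\ker\mathcal L=\mathbb R\hat q$, and then pairing with $\hat q$, we obtain
$$E_z=t_z\hat q+O(z),\qquad z=c_3t_z^2+O(z^{3/2}),\qquad c_3:=\operatorname{Tr}(G_*^{-1}\hat q)^3.\tag{18}$$

**Proof of Theorem 2.** First let $\beta=\infty$, so that $\hat q_{aa}=1/d$ and $\theta=d/2$. Use (15) with $\delta$ replaced by $\gamma$ and $B=B_*+\gamma\succeq0$. Normalize the components of $w=\sqrt{dN}\,v$ to obtain a configuration $\sigma$. Since $Bw=0$, Lemma 8 gives
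$$\sigma^{\mathsf T}B\sigma\le\|B\|\,|\sigma-w|^2=o_{\mathbb P}(N^{1/3}).$$
This proves the theorem for $\beta=\infty$.

Now let $\beta<\infty$. Apply Lemma 7 with $\delta=N^{-3/5}$ and
$$\lambda=\lambda^*+(\gamma+1/N)\mathbf 1,\qquad s=\delta-\gamma-1/N,\qquad w=\sqrt{N(2\theta+t_\delta)}\;v.$$
Then $B\succeq1/N$, $w^{\mathsf T}Bw=O(1)$ and $\Sigma=(B_*+\delta)^{-1}$. With probability tending to one, $0\le s\le2\delta$ and Proposition 6 holds at $\Lambda_*+\delta$. The error in its part (a) is then $O(N^{-0.35})$.

By (18), Lemma 8 and (1),
$$N^{-1}\big(\operatorname{Tr}P_a\Sigma+|P_aw|^2\big)=(G_*)_{aa}-t_\delta\hat q_{aa}+(2\theta+t_\delta)\hat q_{aa}+o_{\mathbb P}(N^{-1/3})=1+o_{\mathbb P}(N^{-1/3}).$$
Thus $\omega=o_{\mathbb P}(N^{-1/3})$.

The eigenvalues $y_j$ of $s\Sigma$ lie in $[0,1-1/N]$, so
$$0\le\mathcal H=\sum_j\big(-\log(1-y_j)-y_j\big)\le Cs^2|\Sigma|^2\log N\le CN^{1/10}\log N.$$
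Lemma 7 now gives $F_N=\phi_N(\lambda)+o_{\mathbb P}(N^{-2/3})$. Finally, by Proposition 6 and Lemma 4(ii),
$$\phi_N(\lambda)=\phi_N(\lambda^*+\delta\mathbf 1)-\frac s2\Big(d-\frac{\operatorname{Tr}\Sigma}N\Big)+\frac{\mathcal H}{2N}=F+\theta\delta-\theta s+O_{\mathbb P}(N^{-0.69}).$$
Since $\delta-s=\gamma+1/N$, the theorem follows. ∎

**Proof of Corollary 3.** Since $q=2\theta\hat q$, it suffices by Theorem 2 to show that $N^{2/3}\gamma\Rightarrow c_3^{1/3}\mathrm{TW}_1$.

For $d=1$ this is the theorem of Lee and Yin [14]. It gives the Tracy–Widom law for Wigner matrices whose off-diagonal entries satisfy (T) and whose diagonal entries have finite variance.

For $\Delta\succ0$ we use [1, Theorem 2.11]. It concerns real symmetric $n\times n$ matrices with bounded mean, all moments, decaying correlations, the flatness and fullness properties checked below, and a bounded solution of the Dyson equation. The rightmost edge $e$ of the self-consistent density is then regular [1, Remark 2.5], so the density at $e-y$ is asymptotic to $\pi^{-1}a^{3/2}\sqrt y$ for some $a\asymp1$. The conclusion is that $an^{2/3}(\lambda_{\max}-e)\Rightarrow\mathrm{TW}_1$.

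Apply this to $X-\Lambda_*$, with $n=dN$. The hypotheses hold for the following reasons.

- The entries split into independent groups of bounded size, so the correlation assumptions hold (see [1, Remark 2.1]).
- For real symmetric $Z$ we have $N\,\mathbb E(\operatorname{Tr}ZX)^2\asymp|Z|^2$, because $\Delta\succ0$. This gives fullness. It also gives flatness, namely $\mathbb EXZX\asymp n^{-1}\operatorname{Tr}Z$ for $Z\succeq0$.
- We have $\mathbb EX(Y\otimes I)X=\eta_N(Y)\otimes I$, where $\eta_N(Y)=(1-\frac1N)\eta(Y)+\mathbb EX_{11}YX_{11}$. So the Dyson solution is $M\otimes I$ with $M$ of size $d$. The imaginary part of the equation gives $\operatorname{Im}M\succeq c\operatorname{Tr}(\operatorname{Im}M)M^*M$, so $M$ is bounded.

The map $\eta_N=\eta+O(1/N)$ belongs to a tuple converging to $(\mathbf T,0)$. Evaluate each of the two Dyson maps at the edge solution of the other, and use (2). This shows $e=O(1/N)$.

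By Lemma 4(ii) and simplicity of the Perron eigenvalue, the constant $c_{3,N}$ in (18) for $\eta_N$ tends to $c_3$. The square-root asymptotics of the density give $t_z\sim d\,a^{3/2}\sqrt z$. Comparing with (18) yields $a\,d^{2/3}=c_{3,N}^{-1/3}$, which proves the limit.

Finally, $\lambda_a^*\ge\|\mathsf X_{aa}\|\ge c\beta$ and $\operatorname{Tr}\Lambda_*G_*\le2d$. Hence $\operatorname{Tr}G_*\le C/\beta$, and $q\ne0$ for large $\beta$. ∎

## 7. There need not be a single critical temperature

In [6] it is left open whether the set of $\beta$ for which $\phi$ has a minimizer with $\kappa>0$ is always an interval $(0,\beta_c)$.

**Proposition 9.** Let $d=18$, $u=(e_1+e_2)/\sqrt2$ and $v=(e_1-e_2)/\sqrt2$. Take the matrices $A_\alpha$ to be $vv^{\mathsf T}/\sqrt2$ and $ue_l^{\mathsf T}/4$ for $3\le l\le18$. Then $\phi$ has a minimizer with $\kappa>0$ exactly when $\beta^2\in(0,1)\cup(9/4,8/3)$.

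*Proof.* Such a minimizer exists if and only if there is $H\succ0$ with unit diagonal such that $\mathcal D(H)$ is diagonal and $\|\mathcal S_H\|<1$. Necessity follows from Lemma 4 and stationarity, with $H=G_*$.

For sufficiency, put $\Lambda=\mathcal D(H)$. The inverse function theorem and (2) give $\kappa(\Lambda)>0$. Let $G=G(\Lambda)$. Operator convexity of the inverse gives $\mathcal L_H(G-H)\succeq0$. By its Neumann series, $\mathcal L_H^{-1}$ preserves positivity, so $G\succeq H$. Exchanging the roles of $G$ and $H$ gives $G=H$. Thus the convex function $\phi$ is stationary at the diagonal of $\Lambda$.

By symmetry and convexity we may take $\lambda_1=\lambda_2$. The map $\eta$ preserves matrices that are diagonal in the basis $(u,v,e_3,\dots,e_{18})$, so $G_*$ is diagonal in that basis. It therefore suffices to consider $H=\operatorname{diag}(x,y,1,\dots,1)$ in that basis, with $x+y=2$. Writing $s=\beta^2$, we have
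$$\eta(H)=s\operatorname{diag}(1,\,y,\,x/16,\dots,x/16),\qquad\|\mathcal S_H\|=\max(sy^2,\,sx/4).$$

The matrix $\mathcal D(H)$ is diagonal in the standard basis exactly when $1/x+s=1/y+sy$. This means $y=1$ or $s=2/(xy)$. In the first case, $\|\mathcal S_H\|<1$ means $s<1$. In the second it means $1/2<y<2/3$, that is, $9/4<s<8/3$. ∎

## References

1. J. Alt, L. Erdős, T. Krüger, D. Schröder, *Correlated random matrices: band rigidity and edge universality*, Ann. Probab. 48 (2020); arXiv:1804.07744.
2. J. Baik, J. O. Lee, *Fluctuations of the free energy of the spherical Sherrington–Kirkpatrick model*, J. Stat. Phys. 165 (2016).
3. J. Baik, J. O. Lee, *Free energy of bipartite spherical Sherrington–Kirkpatrick model*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020).
4. H.-B. Chen, *Free energy of spherical vector spin glasses*, arXiv:2611.00710.
5. H.-B. Chen, J.-C. Mourrat, *Free energy of non-convex multi-species spherical spin glasses*, arXiv:2609.32710.
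6. H.-B. Chen, Y. Xiang, Z. Zhang, *Free energy of 2-spin spherical vector spin glasses*, arXiv preprint, November 2026.
7. L. Erdős, J. Henheik, V. Riabov, *Anomalous rate of eigenstate thermalisation at singularities of the density of states*, arXiv:2607.03546.
8. L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, Electron. J. Probab. 18 (2013).
9. D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978).
10. J. Fronk, T. Krüger, Y. Nemish, *Norm convergence rate for multivariate quadratic polynomials of Wigner matrices*, arXiv:2308.16778.
11. T. Kim, *A sharp universality dichotomy for the free energy of spherical spin glasses*, arXiv:2601.08599.
12. T. Klein, E. Rio, *Concentration around the mean for maxima of empirical processes*, Ann. Probab. 33 (2005).
13. J. O. Lee, K. Schnelli, *Local law and Tracy–Widom limit for sparse random matrices*, Probab. Theory Related Fields 171 (2018).
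14. J. O. Lee, J. Yin, *A necessary and sufficient condition for edge universality of Wigner matrices*, Duke Math. J. 163 (2014).
15. F. Lehner, *Computing norms of free operators with matrix coefficients*, Amer. J. Math. 121 (1999).
16. M. Sawhney, M. Sellke, *Free energy universality of spherical spin glasses*, arXiv preprint, 2024.
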